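\documentclass[11pt]{article}

\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Gap}{\operatorname{Gap}}

\title{One extra ball, an evolving arc, and a short proof of the\\
cycle lower bound for graphical balanced allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balls arrive on the edges of an $n$-cycle, and each is sent to an endpoint by a monotone rule that sees only the difference of the two endpoint loads. Okechukwu proved that, for every such rule and every initial law, the load gap at time $t\ge1/n$ is at least of order $\min\{\sqrt n,t^{1/4}\}$, in expectation and with probability at least $1/8$. We give a short elementary proof in two steps. Two copies of the process that start one ball apart can be coupled so that they always differ by the indicator of an arc, and three moments of its length show that the extra ball travels $O(\sqrt s)$ in time $s$. Inserting one random arrival then hardly changes the law of the process but usually adds one ball to a fixed set of vertices, so the excess load of that set cannot be concentrated. The argument also covers a fixed number of allocations, improves the constants, and shows that a gap of smaller order has vanishing probability as the scale grows.
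\end{abstract}

\noindent\textbf{Keywords.}
Graphical balanced allocation; local algorithms; coupling; second-class particles; size biasing; anti-concentration.

\medskip
\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 60K35; Secondary 60J27, 68W20.

\section{Introduction}

In graphical two-choice allocation the bins are the vertices of a graph. Balls arrive on random edges, and a rule decides which endpoint receives each of them. Following Okechukwu \cite{Ok}, we call the rule \emph{endpoint-local and monotone} if the probability of choosing an endpoint is a nonincreasing function of its load minus the load of the other endpoint. This function may vary from edge to edge. The main example is the greedy rule, which chooses the lighter endpoint. The main theorem of \cite{Ok} says that no such rule keeps the cycle $C_n$ balanced to better than order $\sqrt n$. The purpose of this paper is to give a simpler proof.

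Let balls arrive on each edge at rate one, let $X_t$ be the load vector at time $t$, and put
\[
 \Gap(x)=\max_v x_v-\min_v x_v.
\]

\begin{theorem}[Lower bound in continuous time]\label{thm:cont}
Consider any endpoint-local monotone rule on $C_n$, $n\ge3$, and any random integer initial loads independent of the arrivals. For $t\ge1/n$, put $\alpha=\min\{\sqrt n,t^{1/4}\}$. Then
\begin{equation}\label{eq:main}
 \E\Gap(X_t)\ge\frac{\alpha}{3072},
 \qquad
 \Pp\Bigl(\Gap(X_t)\ge\frac{\alpha}{1024}\Bigr)\ge\frac13.
\end{equation}
Moreover, for every real $g\ge1$,
\begin{equation}\label{eq:small}
 \Pp\bigl(\Gap(X_t)\le g\bigr)\le10\,(g/\alpha)^{2/5}.
\end{equation}
\end{theorem}

The bounds \eqref{eq:main} imply \cite[Theorem~1.1]{Ok}, where both constants are $(1024\pi\sqrt3)^{-1}<1/3072$ and the probability is $1/8$. The estimate \eqref{eq:small} is an addition: when $\alpha\to\infty$, the gap exceeds any given $g=o(\alpha)$ with probability tending to one. Taking $t=n^2$ gives all these bounds, with $\alpha=\sqrt n$, for any invariant law of the loads modulo constants.

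The same method applies to the load vector $X^{[k]}$ after the $k$th arrival.

\begin{theorem}[Lower bound after $k$ allocations]\label{thm:disc}
In the setting of Theorem~\ref{thm:cont}, for every $k\ge1$, the bounds \eqref{eq:main} and \eqref{eq:small} hold with $X^{[k]}$ in place of $X_t$ and with $\alpha=\min\{\sqrt n,(k/n)^{1/4}\}$.
\end{theorem}

This implies \cite[Theorem~1.2]{Ok}, whose constant is $(16384\pi\sqrt3)^{-1}$.

\paragraph{Related work.}
The graphical form of the two-choice process of Azar, Broder, Karlin, and Upfal \cite{ABKU} is due to Kenthapadi and Panigrahy \cite{KP}. For greedy allocation on the cycle, Peres, Talwar, and Wieder proved an upper bound of $O(n\log n)$ \cite{PTW}, and Olesker-Taylor, Sauerwald, and Zanetti obtained $O(n)$ in equilibrium \cite{OSZ}. Locality is essential for a polynomial lower bound: Bansal and Feldheim achieved a polylogarithmic gap using all the loads \cite{BF}, and the cycle bound was recently improved to $O(\log^2n)$ \cite{Ok2}. The scale $\sqrt n$ also occurs in a different process, in which the endpoint loads are averaged \cite{ANS,Kr}.

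The only earlier proof of the lower bound that we know is the one in \cite{Ok}. It follows an extra ball, the \emph{tag}, started from a Palm distribution. Conditionally on the load path, the tag is represented by a chain of orthogonal projections on a space of marks, and an inequality for products of projections bounds its displacement. A martingale variance identity, applied to a translated family of two-point tests and integrated over time, then gives a transport-volume inequality. A second such inequality, with a variance correction, is needed for $X^{[k]}$. None of these tools is used below.

We do keep from \cite{Ok} the principle that slow motion of the tag forces a large gap, the device of clipping a test function, and two elementary observations, which we reprove: the existence of the tag (Lemma~\ref{lem:tag}) and the fact that the loads are often not all equal (Lemma~\ref{lem:nonflat}).

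\paragraph{Proof overview.}
The probability that the tag is at a vertex is a difference of two expected loads, so it can be computed in any coupling. We choose a coupling in which the two copies differ by the indicator of an arc. Each end of the arc advances and retreats at the same rate. Its length is therefore a time-changed simple random walk, and a moment computation shows that the tag moves an expected distance of at most $\sqrt{3s}$ in time $s$.

Next we add one arrival, placed uniformly on $r$ consecutive edges and in the last $T$ units of time. It is hidden among about $rT$ others, so the law of the process changes by $O(1/\sqrt{rT})$ in total variation. If $\sqrt T\ll r\ll n$, however, it usually raises the excess load of the surrounding $3r$ vertices by about one. The excess must then be spread over a range of order at least $\sqrt{rT}$, which forces a gap of order at least $\sqrt{T/r}$. It remains to take $r$ of order $\min\{n,\sqrt t\}$ and $T$ of order $r^2$.

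Both steps adapt known techniques. The arc coupling is the basic coupling of attractive systems \cite{Li}, applied to the load differences. The two ends of the arc are a second-class particle and antiparticle, as in deposition models \cite{BRSS}. Representing the law of a walker by a random set whose size is a martingale is familiar from voter-model duality \cite{Li} and from the evolving sets of Morris and Peres \cite{MP}. The change of measure is the simplest case of the Mecke formula \cite{LP}. Deriving fluctuations from a perturbation that is small in total variation is the method formulated by Chatterjee \cite{Ch}; see also \cite{BC}. What is new here is their use for the allocation process. No result from these references is assumed.

\paragraph{Scope.}
We treat the two cycle theorems. The arc coupling is one-dimensional, and we do not reprove the results of \cite{Ok} on other graphs or its upper bound for a smoothed rule.

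\medskip
Section~\ref{sec:rules} sets up the model. Section~\ref{sec:diffusion} bounds the displacement of the tag, and Section~\ref{sec:insertion} turns this into an inequality for the gap. Section~\ref{sec:cycle} deduces the two theorems, and Section~\ref{sec:open} poses two questions.

\section{Endpoint-local rules and the tag}\label{sec:rules}

Identify the vertex set of $C_n$ with $\Z/n\Z$. Write $E$ for the edge set and $\dist$ for the graph distance. A rule assigns to each edge $e$ an orientation $(u,w)$ and a nonincreasing function $p_e:\Z\to[0,1]$. An arrival carries a \emph{mark} $(e,U)\in E\times(0,1)$. At loads $x$, its ball goes to $u$ if $U\le p_e(x_u-x_w)$, and to $w$ otherwise.

The arrivals form a Poisson process of unit intensity on $(0,\infty)\times E\times(0,1)$, the first coordinate being time. Equivalently, they occur at rate $n$, with independent uniform marks that are independent of the arrival times. We write $\one_v$ and $\one_I$ for the indicator vectors of a vertex $v$ and a vertex set $I$.

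\begin{lemma}[The tag; cf.\ {\cite[Proposition~2.1]{Ok}}]\label{lem:tag}
Run $X$ from $x$ and $X'$ from $x+\one_v$ with the same arrivals. Then at every time $s$ there is a vertex $J_s$, the tag, such that $X'_s=X_s+\one_{J_s}$. An arrival can move the tag only across its own edge.
\end{lemma}

\begin{proof}
Suppose the difference is $\one_z$ before an arrival. It is unchanged if both copies choose the same vertex. Otherwise the edge is $\{z,z'\}$ for some $z'$, and by monotonicity $X$ chooses $z$ and $X'$ chooses $z'$. The difference becomes $\one_{z'}$.
\end{proof}

The second observation is needed only when $\alpha$ is bounded. Call $x$ \emph{flat} if $\Gap(x)=0$.

\begin{lemma}[Nonflatness; cf.\ {\cite[Lemmas~5.3 and~6.4]{Ok}}]\label{lem:nonflat}
For $t\ge1/n$ and $k\ge1$, each of the events $\{\Gap(X_t)\ge1\}$ and $\{\Gap(X^{[k]})\ge1\}$ has probability at least $1/3$.
\end{lemma}

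\begin{proof}
Given $X_{t-1/n}$, the number of arrivals in $(t-1/n,t]$ takes each of the values $0$ and $1$ with probability $\exp(-1)>1/3$. For at least one of these values the total load is not divisible by $n$, and then $X_t$ is not flat. Given $X^{[k-1]}$, at most one destination of the next ball makes the loads flat, and it is chosen with probability at most $2/n\le2/3$.
\end{proof}

\section{Diffusive displacement from an evolving arc}\label{sec:diffusion}

In Lemma~\ref{lem:tag}, when the copies disagree, they place their balls at different vertices at the same moment. We now let these two placements happen at separate moments.

\begin{proposition}[Displacement of the tag]\label{prop:diffusion}
For every rule, every $x\in\Z^n$, every starting vertex $v$, and every $s\ge0$,
\[
 \E\dist(v,J_s)\le\sqrt{3s}.
\]
\end{proposition}

\begin{proof}
We construct a second coupling $(Y,Y')$ of the processes started from $x$ and $x+\one_v$. It is a Markov chain on pairs with $Y'=Y+\one_I$, where $I$ is an \emph{arc}: a set of consecutive vertices, possibly empty or the whole cycle. Initially $I=\{v\}$.

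On an edge with both or neither of its endpoints in $I$, the copies see the same load difference, and we let them allocate together. There remain at most two boundary edges $e=\{u,w\}$, with $u\in I$ and $w\notin I$. Let $q$ and $q'$ be the probabilities that the rule on $e$ chooses $u$ at loads $Y$ and $Y'$, respectively. By monotonicity, $\delta_e=q-q'\in[0,1]$. On this edge use the transitions
\[
\begin{array}{c|c|c|c}
 \text{rate}&Y\text{ adds a ball at}&Y'\text{ adds a ball at}&\text{new arc}\\ \hline
 q'&u&u&I\\
 1-q&w&w&I\\
 \delta_e&u&\text{no vertex}&I\setminus\{u\}\\
 \delta_e&\text{no vertex}&w&I\cup\{w\}
\end{array}
\]
Thus $Y$ adds at $u,w$ at rates $q,1-q$, and $Y'$ does so at rates $q',1-q'$. Both marginals are allocation processes, so for every vertex $z$,
\begin{equation}\label{eq:dual}
 \Pp(J_s=z)=\E X'_s(z)-\E X_s(z)=\E Y'_s(z)-\E Y_s(z)=\Pp(z\in I_s).
\end{equation}

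Put $Z=|I|$ and $D=\sum_{z\in I}\dist(v,z)$, so that $Z_0=1$, $D_0=0$, and $\E\dist(v,J_s)=\E D_s$ by \eqref{eq:dual}. Let $\sigma\le2$ be the sum of $\delta_e$ over the boundary edges, and let $\cG$ be the generator of the chain. Since $Z$ jumps by $+1$ and by $-1$ at the same rate $\sigma$,
\[
 \cG Z=0,\qquad \cG Z^2=2\sigma,\qquad \cG Z^3=6\sigma Z\le12Z.
\]
Summing over the boundary edges, we also have
\[
 \cG D=\sum_e\delta_e\bigl(\dist(v,w)-\dist(v,u)\bigr)\le\sigma=\tfrac12\cG Z^2.
\]
These functions and the total jump rate are bounded, so Dynkin's formula gives
\[
 \E Z_s=1,\qquad \E Z_s^3\le1+12s,\qquad \E D_s\le\tfrac12\bigl(\E Z_s^2-1\bigr).
\]
By Cauchy--Schwarz, $\E Z_s^2\le(\E Z_s\,\E Z_s^3)^{1/2}\le1+\sqrt{12s}$. Hence $\E D_s\le\sqrt{3s}$.
\end{proof}

\section{The insertion inequality}\label{sec:insertion}

We compute the effect of one extra arrival on one bounded test function in two ways: by a change of measure, and by following the tag.

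\begin{proposition}[Insertion inequality]\label{prop:insertion}
For every rule and initial law, every integer $r\ge1$, and all real $0<T\le t$ and $g\ge1$,
\begin{equation}\label{eq:insertion}
 \boxed{\;\Pp\bigl(\Gap(X_t)\le g\bigr)\le
 3\Bigl(\frac{\sqrt T}{r}+\frac rn+g\sqrt{\frac rT}\Bigr).\;}
\end{equation}
\end{proposition}

\begin{proof}
We may assume $3r<n$, since otherwise the right side exceeds one. Let $A$ be the set of the $r$ edges of the path $r,r+1,\dots,2r$, and let $B=\{1,\dots,3r-1\}$. Every endpoint of an edge in $A$ is at distance at least $r$ from the complement of $B$. With $\bar x$ denoting the average load, define
\[
 S(x)=\sum_{z\in B}(x_z-\bar x),\qquad
 \phi(y)=\max\{-3rg,\min\{y,3rg\}\},\qquad f=\phi\circ S.
\]
If $\Gap(x)\le g$, then $|S(x)|\le(3r-1)g\le3rg-1$, and so $\phi(S(x)+1)=f(x)+1$. Since $\phi$ is nondecreasing and $1$-Lipschitz, it follows that for all loads $x$, vertices $z$, and numbers $b\ge0$,
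\begin{equation}\label{eq:clip}
 \phi\bigl(S(x)+\one_B(z)-b\bigr)-f(x)\ge\one_{\{\Gap(x)\le g\}}-\one_{\{z\notin B\}}-b.
\end{equation}
Let $\xi$ be an independent uniform point of the box $Q=(t-T,t]\times A\times(0,1)$. Let $X'$ have the same initial loads and arrivals as $X$, together with the extra arrival $\xi$.

\emph{Change of measure.} The original arrivals in $Q$ are $N$ independent uniform points, where $N$ is Poisson with mean $\mu=rT$. They are independent of $X_0$ and of the arrivals outside $Q$. Inserting $\xi$ only replaces $N$ by $N+1$, and $\Pp(N+1=j)=(j/\mu)\Pp(N=j)$ for all $j\ge0$. Therefore $\E f(X'_t)=\E[f(X_t)N/\mu]$, and
\begin{equation}\label{eq:upper}
 \E f(X'_t)-\E f(X_t)\le3rg\,\E\Bigl|\frac N\mu-1\Bigr|
 \le\frac{3rg}{\sqrt\mu}=3g\sqrt{\frac rT}.
\end{equation}

\emph{Following the tag.} Condition on $\xi$ and on the history up to its time. The extra ball is placed at an endpoint of an edge in $A$. From then on the two copies receive the same fresh Poisson arrivals, for a time at most $T$. Lemma~\ref{lem:tag}, Proposition~\ref{prop:diffusion}, and Markov's inequality give
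\[
 X'_t=X_t+\one_J,\qquad \Pp(J\notin B)\le\frac{\sqrt{3T}}r\le\frac{3\sqrt T}r.
\]
Now $S(X'_t)=S(X_t)+\one_B(J)-|B|/n$, so \eqref{eq:clip} yields
\begin{equation}\label{eq:lower}
 \E f(X'_t)-\E f(X_t)\ge\Pp\bigl(\Gap(X_t)\le g\bigr)-\frac{3\sqrt T}r-\frac{3r}n.
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower} proves \eqref{eq:insertion}.
\end{proof}

\section{The cycle theorems}\label{sec:cycle}

It remains to balance the three terms in \eqref{eq:insertion}.

\begin{proof}[Proof of Theorem~\ref{thm:cont}]
Let $\ell=\alpha^2=\min\{n,\sqrt t\}$ and $\varepsilon=(g/\alpha)^{2/5}$. To prove \eqref{eq:small} we may assume $\varepsilon<1/10$. Since $\varepsilon^5\ell=g^2\ge1$, we have $\varepsilon\ell>10$. Choose
\[
 r=\lceil\varepsilon\ell\rceil\le1.1\,\varepsilon\ell,
 \qquad T=\varepsilon^4\ell^2\le t.
\]
Then $\sqrt T/r\le\varepsilon$, $r/n\le1.1\,\varepsilon$, and $g^2r/T\le1.1\,\varepsilon^2$. The right side of \eqref{eq:insertion} is therefore less than $10\varepsilon$, which proves \eqref{eq:small}.

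If $\alpha\ge1024$, take $g=\alpha/1024$ to get $\Pp(\Gap(X_t)>\alpha/1024)\ge1-10/16>1/3$. If $\alpha<1024$, the probability bound in \eqref{eq:main} follows from Lemma~\ref{lem:nonflat}. In both cases it implies the expectation bound.
\end{proof}

\subsection{A fixed number of allocations}

To keep the number of arrivals equal to $k$, we insert one arrival and drop the last.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
It suffices to prove \eqref{eq:insertion} for $X^{[k]}$ and $0<T\le k/n$, because the preceding proof then applies with $t=k/n$. Assume $3r<n$, and keep $A$, $B$, $S$, and $f$ as before.

\emph{Displacement.} In the setting of Lemma~\ref{lem:tag}, let $J^{[h]}$ be the tag after $h$ arrivals. Each arrival moves it by at most one step, and does so with probability at most $2/n$. Also $J_{h/n}=J^{[\nu]}$, where $\nu$ is Poisson with mean $h$ and independent of the marks. By Proposition~\ref{prop:diffusion} and $n\ge3$,
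\begin{equation}\label{eq:disc-displacement}
 \E\dist(v,J^{[h]})\le\sqrt{\frac{3h}n}+\frac2n\,\E|\nu-h|
 \le\Bigl(\sqrt3+\frac2{\sqrt n}\Bigr)\sqrt{\frac hn}\le3\sqrt{\frac hn}.
\end{equation}

\emph{Change of measure.} Let $a_1,\dots,a_k$ be the marks, and put $H=\lceil nT\rceil\le k$. Independently choose $i$ uniformly from $\{k-H+1,\dots,k\}$ and $\xi$ uniformly from $A\times(0,1)$. Let $X'$ be the load vector obtained from $X_0$ using the $k$ marks
\[
 a_1,\dots,a_{i-1},\ \xi,\ a_i,\dots,a_{k-1}.
\]
Given $i$, this sequence has the law of $(a_1,\dots,a_k)$ conditioned on its $i$th edge lying in $A$, an event of probability $r/n$. Averaging over $i$ gives $\E f(X')=\E[f(X^{[k]})N/\mu]$, where $N$ counts the last $H$ original arrivals whose edge lies in $A$, and $\mu=Hr/n\ge rT$. Since $N$ is binomial with mean $\mu$, its variance is at most $\mu$. As in \eqref{eq:upper},
\[
 \E f(X')-\E f(X^{[k]})\le3g\sqrt{r/T}.
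\]

\emph{Following the tag.} Fewer than $nT$ arrivals follow $\xi$. Hence $X'=X^{[k-1]}+\one_J$, where $\Pp(J\notin B)\le3\sqrt T/r$ by \eqref{eq:disc-displacement}. Let $W$ be the vertex receiving the $k$th ball of $X$. Exactly $3r$ edges meet $B$, so $\Pp(W\in B)\le3r/n$. Since $S(X')=S(X^{[k]})+\one_B(J)-\one_B(W)$, inequality \eqref{eq:clip} gives
\[
 \E f(X')-\E f(X^{[k]})\ge\Pp\bigl(\Gap(X^{[k]})\le g\bigr)-\frac{3\sqrt T}r-\frac{3r}n.
\]
The last two displays prove \eqref{eq:insertion} for $X^{[k]}$.
\end{proof}

\section{Open problems}\label{sec:open}

The exponent $2/5$ in \eqref{eq:small} comes from testing a single set $B$, whereas a small gap constrains many disjoint sets at once.

\begin{problem}[Probability of a small gap]
Are there absolute constants $c,C>0$ such that every endpoint-local monotone rule on $C_n$ satisfies $\Pp(\Gap(X_t)\le g)\le C\exp(-cn/g^2)$ for all $t\ge n^2$ and $g\ge1$?
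\end{problem}

The set-valued coupling and the identity \eqref{eq:dual} make sense on every finite graph. In Proposition~\ref{prop:diffusion}, the cycle is used only to ensure that $I$ has at most two boundary edges.

\begin{problem}[Higher dimensions]
Does $\E\dist(v,J_s)=O(\sqrt s)$ hold on two-dimensional tori, uniformly in the size, the rule, the initial loads, and the starting vertex $v$? When $v$ is drawn in proportion to the allocation rates, a diffusive bound is proved in \cite[Section~7]{Ok}.
\end{problem}

\end{document}
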